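# Resonance fluorescence of a laser driven atom between hard walls: exact long-time state and spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of a laser driven two-level atom in an arbitrary continuously differentiable potential between hard walls, to all orders in the Lamb-Dicke parameter and the Rabi frequency. A steady state exists if and only if the laser phase advances by a nonzero multiple of $2\pi$ across the trap and the detuning lies below an explicit threshold. For all other trap lengths the energy distribution becomes thermal, with a temperature that grows linearly in time. The fluorescence then consists of a Mollow spectrum and a series of Gaussians, which we obtain in closed form.

## I. Introduction

An emitter moving between two walls radiates a sharp line on top of a Doppler-broadened pedestal, as Dicke showed in 1953 [1]. In his calculation the velocity distribution is prescribed. For an atom in laser light it has to be derived, because the photons that form the spectrum also change the motion.

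For harmonic traps this has been done to second order in the Lamb-Dicke parameter $\eta$ [2]. Betzholz and Bienert [3] carried the expansion over to non-harmonic potentials. They expressed the motional sidebands through the stationary solution of a rate equation, and found that solution numerically to be non-thermal for the infinite square well and the Morse potential. Later work on anharmonic optical traps likewise uses rate equations or simulations on a finite set of levels [4]. These works do not decide whether the untruncated problem has a steady state. Other models show that it need not: power-law tails and normalizability thresholds occur in narrow-line cooling of free atoms [5] and in semiclassical Sisyphus cooling of confined atoms [6].

In this article we treat the full master equation of Ref. [3] for any continuously differentiable potential between hard walls. We use no expansion in $\eta$ or the laser intensity, no truncation, and no assumption that transition frequencies are distinct. We obtain a necessary and sufficient condition for a steady state and, for all but a discrete set of trap lengths, the exact long-time energy distribution and spectrum. In particular, the square well has no steady state in the Lamb-Dicke regime, and its long-time energy distribution is thermal.

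The method draws on Lamperti's test functions for random walks with vanishing drift [7], on the Lyapunov and invariant-subspace criteria of Fagnola and Rebolledo [8], and on Howland's use of growing level spacings [9]. What allows us to exclude steady states is the slowly decaying tail that a recoil produces at a hard wall.

Section II defines the system. Section III presents the results on cooling and fluorescence, and Sec. IV applies them to the two potentials of Ref. [3]. We conclude in Sec. V. The appendices contain the estimates.

## II. System

An atom of mass $M$ moves on $0\le x\le L$ with Dirichlet boundary conditions in a potential $V\in C^1[0,L]$. The laser has wave number $k>0$, Rabi frequency $\Omega>0$ and detuning $\Delta$, and makes an angle $\phi$ with the axis. With $\kappa=k\cos\phi$, $a=e^{i\kappa x}$ and $H_E=p^2/2M+V$, the Hamiltonian is

$$H=H_E-\hbar\Delta\,\sigma_+\sigma_-+\tfrac{\hbar\Omega}{2}(\sigma_+a+\sigma_-a^\dagger).\tag{1}$$

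Spontaneous emission at rate $\Gamma>0$ gives

$$\dot\varrho=\mathcal L\varrho=\tfrac1{i\hbar}[H,\varrho]+\Gamma\,\overline{\sigma_-b\,\varrho\,b^\dagger\sigma_+}-\tfrac\Gamma2\{\sigma_+\sigma_-,\varrho\}.\tag{2}$$

Here $b=e^{-ikux}$, and the bar averages over $u\in[-1,1]$ with an even radiation pattern $w(u)$. We write $\alpha=\overline{u^2}$ and $\omega_R=\hbar k^2/2M$. A detector at angle $\psi$ measures $D_+=D_-^\dagger=\sigma_+d$, with $d=e^{ikx\cos\psi}$.

For a function $f(x)$ let $f_j=L^{-1}\int_0^Lf\cos(j\pi x/L)\,dx$. Then $|a_0|=|\sin(\kappa L/2)/(\kappa L/2)|$. We call the trap *commensurate* if $a_0=0$, that is, if $\kappa L$ is a nonzero multiple of $2\pi$.

Let $\mathcal L_{\rm av}$ be the optical Bloch generator obtained by replacing $a$ by $a_0$ and omitting the motion. Its unique steady state $\rho_{\rm av}$ has excited population

$$P=\frac{\Omega^2|a_0|^2/4}{\Gamma^2/4+\Delta^2+\Omega^2|a_0|^2/2}.\tag{3}$$

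Theorems are stated in physical units. Elsewhere $\hbar=2M=1$ and $L=\pi$, and we shift $V$ so that $V\ge0$. The eigenvalues of $H_E$ are $\varepsilon_n$, $n\ge1$, with real eigenfunctions $\varphi_n$, and $\omega_{nm}=\varepsilon_n-\varepsilon_m$. Matrix elements refer to this basis. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend on the system parameters, but not on the state, the level indices or any cutoff.

## III. Theory of light scattering

### A. Balance equations

Let $\varrho$ be either stationary or the average of a solution over a window $[t,t+\Theta]$. Denote its level populations by $p_n$ and its blocks by $G=\varrho_{gg}$, $E=\varrho_{ee}$ and $C=\varrho_{eg}$.

Each block of $Z=\mathcal L\varrho$ obeys $|Z_{nm}|\le z_nz_m$. Here $z=0$ in the stationary case, and $z_n^2=[p_n(t)+p_n(t+\Theta)]/\Theta$ otherwise. With $\tilde\Delta=\Delta+i\Gamma/2$, Eq. (2) reads

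$$i\omega_{nm}G_{nm}=\big[-\tfrac{i\Omega}2(a^\dagger C-C^\dagger a)+\Gamma\,\overline{bEb^\dagger}-Z^{gg}\big]_{nm},\tag{4a}$$

$$(i\omega_{nm}+\Gamma)E_{nm}=\big[-\tfrac{i\Omega}2(aC^\dagger-Ca^\dagger)-Z^{ee}\big]_{nm},\tag{4b}$$

$$(\tilde\Delta-\omega_{nm})C_{nm}=\big[\tfrac\Omega2(aG-Ea)-iZ^{eg}\big]_{nm}.\tag{4c}$$

For $F=F(H_E)$ of bounded support, with $F_n=F(\varepsilon_n)$, the diagonal equations give

$${\rm Tr}(FZ)=-\Omega\sum_{n,m}(F_n-F_m)\,{\rm Im}(a^*_{nm}C_{nm})+\Gamma\,{\rm Tr}(EQ),\qquad Q=\overline{b^\dagger Fb}-F.\tag{5}$$

We call the two contributions the laser term and the recoil term.

Let $v(\varepsilon)>0$ be a bounded nondecreasing weight, with $v_n=v(\varepsilon_n)$. Define

$$\mathcal E=\sum_nn^{-1/2}v_n^2p_n,\qquad B=\sum_mF_m\sum_{n,l\le m/2}\overline{b_{mn}E_{nl}b_{ml}^*}.\tag{6}$$

The quantity $\mathcal E$ measures the errors. The quantity $B$ collects recoils that at least double the quantum number, and it is nonnegative when $F\ge0$.

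**Lemma 1.** (a) Suppose $v/\varepsilon$ is nonincreasing and $|F^{(j)}|\lesssim v^2\varepsilon^{1-j}$ for $0\le j\le3$. With $q=\alpha k^2(F'+2\varepsilon F'')$,

$${\rm Tr}(FZ)=\Gamma\sum_nq(\varepsilon_n)E_{nn}+\Gamma B+O\Big(\mathcal E+\sum_nv_n^2z_n^2\Big).\tag{7}$$

If moreover $a_0\ne0$ and $\varrho$ is stationary, then $\sum v_n^2p_n\lesssim\sum v_n^2E_{nn}+\mathcal E$.

(b) Suppose $a_0=0$, $v/\sqrt\varepsilon$ is nonincreasing, and $|F^{(j)}|\lesssim v^2\varepsilon^{2-j}$ for $0\le j\le3$. With $h=F'/\varepsilon$ and $\Delta_c=-\kappa^2/4-3\alpha k^2/2$,

$${\rm Tr}(FZ)=\frac{\Gamma\Omega^2}{8\kappa^2}\sum_n\big[(\kappa^2+2\alpha k^2)\varepsilon h'+2(\Delta-\Delta_c)h\big]_{\varepsilon_n}G_{nn}+\Gamma B+O\Big(\mathcal E+\sum_nn^2v_n^2z_n^2\Big).\tag{8}$$

Moreover, $\sum n^{3/2}v_n^2E_{nn}$ is bounded by the error term of Eq. (8).

The constants are uniform in $v$. For $v=1$, the term $B$ can be included in the error in both cases.

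The proof is in Apps. A–D. The lemma extends to nonnegative $F$ of unbounded support. To see this, multiply $F$ by a smooth cutoff $\chi(\varepsilon/R')$, which preserves the derivative bounds, and let $R'\to\infty$. The main sums converge by dominated convergence because $v$ is bounded, while $B$ and the expectation values of $F$ converge monotonically. For $v=1$ it extends in the same way to bounded $F$ of either sign.

The second ingredient is proved in App. E.

**Lemma 2.** Every stationary state has trivial kernel. No stationary state satisfies both $\sum n^{7/2}E_{nn}<\infty$ and $B<\infty$ for $F=\varepsilon^3$.

### B. Cooling of the atomic motion

**Theorem 1.** Equation (2) has a stationary density operator if and only if

$$\kappa L\in2\pi\mathbb Z\setminus\{0\}\quad\text{and}\quad\Delta<\Delta_c=-\frac{\omega_R}{4}\big(\cos^2\phi+6\alpha\big).\tag{9}$$

When it exists, this state is unique and has infinite mean energy.

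The threshold is independent of $V$, $\Omega$ and $\Gamma$. The mechanism is the growth of the level spacing, which detunes all sidebands at high energy. The carrier continues to scatter photons and heats the atom. In a commensurate trap the carrier vanishes, so heating and cooling are both off-resonant and compete at the same order.

*Proof.* For $R\ge1$ let $h_R(\varepsilon)=R[1-(1+\varepsilon/R)^{-1/8}]$. This function is comparable to $\min(\varepsilon,R)$ and tends to $\varepsilon/8$ as $R\to\infty$. It satisfies

$$|h_R^{(j)}|\lesssim h_R\,\varepsilon^{-j},\qquad \varepsilon h_R'\gtrsim h_R\,(1+\varepsilon)^{-1/8}.$$

(i) Let $a_0\neq0$ and suppose $\varrho$ is stationary. Choose $F'=h_R^2$, $F(0)=0$ and $v=\min(\varepsilon,R)$. Then $q\gtrsim v^2$, and Lemma 1(a) gives

$$\sum_nv_n^2p_n+B\lesssim\sum_nn^{-1/2}v_n^2p_n.$$

Large $n$ on the right can be absorbed on the left. The remaining terms are bounded independently of $R$. Fatou's lemma then gives $\sum n^4p_n<\infty$ and $B<\infty$ for $F=\varepsilon^3$, contradicting Lemma 2.

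(ii) Let $a_0=0$ and $\Delta\ge\Delta_c$, and suppose $\varrho$ is stationary. Choose $F'=\varepsilon h_R$, $F(0)=0$ and $v^2=\min(\varepsilon,R)$. The bracket in Eq. (8) is $\gtrsim n^{-1/4}v_n^2$, and replacing $G_{nn}$ by $p_n$ costs $O(\mathcal E)$. Hence

$$\sum_n n^{-1/4}v_n^2p_n+B\lesssim\mathcal E.$$

As before, $\mathcal E$ and $B$ are bounded uniformly in $R$, and so is $\sum n^{3/2}v_n^2E_{nn}$. The limit $R\to\infty$ contradicts Lemma 2.

For $\Delta<\Delta_c$ the same contradiction arises if the mean energy is finite. In that case both $\mathcal E$ and the main sum in Eq. (8) are $\lesssim\sum n^2p_n$, so $B$ is again uniformly bounded.

(iii) Let $a_0=0$ and $\Delta<\Delta_c$. Average the solution starting in $|g,1\rangle$ over $[0,\Theta]$ and take $v=1$. Equation (7) with cutoff versions of $F=\varepsilon$ shows that $\langle H_E\rangle_\Theta$ is finite. Equation (8) with $F=\varepsilon^2/2$ then gives

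$$\frac{\langle H_E^2\rangle_\Theta-\varepsilon_1^2}{2\Theta}=-\frac{\Gamma\Omega^2}{4\kappa^2}(\Delta_c-\Delta)+O\Big(\mathcal E+\frac{1+\langle H_E\rangle_\Theta}{\Theta}\Big).$$

The term $\langle H_E\rangle_\Theta$ is absorbed on the left, so $\Delta_c-\Delta\lesssim\mathcal E+1/\Theta$. A fixed finite set of levels therefore keeps a population bounded away from zero.

Consequently the averages have a nonzero weak-* limit point as functionals on compact operators. The adjoint semigroup preserves compactness, as its Dyson series around the motion under $H_E$ shows. Every such limit point is therefore stationary.

(iv) The positive and negative parts of the difference of two stationary states are stationary, because the evolution is positive and preserves the trace. They have orthogonal supports, so Lemma 2 forces them to vanish. ∎

In an incommensurate trap the following law replaces the steady state.

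**Theorem 2.** Let $a_0\ne0$ and define

$$k_BT(t)=2\alpha\hbar\omega_R\,\Gamma P\,t.\tag{10}$$

For every initial state, $H_E/k_BT(t)$ converges in distribution to the Maxwell law of one degree of freedom, with density $e^{-y}/\sqrt{\pi y}$ on $y>0$. If the initial mean energy is finite, then $\langle H_E\rangle/k_BT(t)\to1/2$.

The proof is in App. F.

### C. Resonance fluorescence

Without a steady state, the spectrum has to refer to a recording interval. We define

$$g_t(\tau)=\frac1\Theta\int_t^{t+\Theta}\langle D_+(t'+\tau)D_-(t')\rangle\,dt',\tag{11}$$

and let $t,\Theta\to\infty$ with $\Theta/t\to0$. Let $g_M(\tau)$ be the stationary correlation $\langle\sigma_+(\tau)\sigma_-\rangle$ of $\mathcal L_{\rm av}$. Its transform $\mathcal S_M$ is Mollow's spectrum [10] at Rabi frequency $\Omega|a_0|$.

**Theorem 3.** Let $a_0\neq0$. For every initial state and every $\lambda$ with ${\rm Re}\,\lambda>0$,

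$$\int_0^\infty e^{-\lambda\tau}g_t(\tau)\,d\tau\;\longrightarrow\;|d_0|^2\int_0^\infty e^{-\lambda\tau}g_M(\tau)\,d\tau.\tag{12}$$

For delays with $\tau\sqrt t$ fixed,

$$g_t(\tau)-P\sum_{j\in\mathbb Z}|d_j|^2e^{-\sigma_j^2\tau^2/2}\;\longrightarrow\;0,\qquad\sigma_j=\frac{|j|\pi}{L}\sqrt{\frac{k_BT(t)}M}.\tag{13}$$

With $\beta=kL\cos\psi/\pi$, the weights are

$$|d_j|^2=\left[\frac{2\beta\sin[\pi(\beta-j)/2]}{\pi(\beta^2-j^2)}\right]^2,\tag{14}$$

extended by continuity to $\beta=\pm j$.

The proof is in App. F. Equation (12) gives the spectrum at fixed frequencies for any nonzero detector bandwidth. Equation (13) gives it at frequencies of order $\sqrt t$. In the sense of these two limits,

$$\mathcal S(\omega)\simeq|d_0|^2\mathcal S_M(\omega)+\sqrt{2\pi}\,P\sum_{j\ge1}\frac{|d_j|^2}{\sigma_j}\exp\!\Big[-\frac{(\omega-\omega_L)^2}{2\sigma_j^2}\Big],\tag{15}$$

where $\omega_L$ is the laser frequency. Since $\sum_j|d_j|^2=1$, this accounts for the whole intensity.

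The Gaussian pedestal is the one Dicke obtained by assuming a Maxwell distribution [1]. Here that distribution and its temperature follow from Eq. (2), and the central line acquires Mollow's structure.

### D. Comparison to perturbation theory

The rate equation of Ref. [3] has rates $W_{nm}=[D+r(\omega_{nm})]\,|x_{nm}|^2$ from level $m$ to level $n$. Here $D>0$ is the recoil diffusion coefficient. The laser contribution satisfies $0\le r(\omega)\lesssim\omega^{-2}$, since it is the power spectrum of a smooth Bloch correlation function.

This rate equation has no normalizable stationary solution either. Suppose it had one, and take $F'=h_R^2$ with the cutoff removed as above. Then

$$\sum_mp_m\sum_nW_{nm}(F_n-F_m)=0.$$

Write $F_n-F_m=F'(\varepsilon_m)\omega_{nm}+J_{nm}$, where $J_{nm}\ge0$ by convexity. The sum rule $\sum_n|x_{nm}|^2\omega_{nm}=1$ and Eq. (A3) give

$$D\sum_{n,m}p_m|x_{nm}|^2J_{nm}\le\sum_mp_mF'(\varepsilon_m)\,[O(1/m)-D].$$

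The right side is bounded above uniformly in $R$. The left side diverges as $R\to\infty$, because $J_{nm}$ then grows as $n^6$ and $n^3|x_{nm}|$ does not tend to zero, by Eq. (A4).

Stationary populations computed for the square well therefore describe a truncated basis or a transient stage. The sideband formula of Ref. [3] may still describe that stage, but it does not give the long-time spectrum.

## IV. Examples

### A. Infinite square well

For $V=0$ one has $\eta\approx0.18\,kL$ [3]. Commensurability requires $kL\ge2\pi$, so Theorem 1 excludes a steady state throughout the Lamb-Dicke regime. This covers Doppler cooling and resolved sideband cooling at every detuning.

At the detection angle $\psi=\pi/2$ used in Ref. [3], we have $d_0=1$ and all other $d_j$ vanish. The motional sidebands then lose all their weight at long times, and only the Mollow spectrum remains.

If instead the well is a whole number of wavelengths long, with $\phi=0$ and $\alpha=2/5$, a steady state exists exactly for $\Delta<-\tfrac{17}{20}\omega_R$.

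### B. Morse potential

Theorems 1–3 apply to a Morse potential enclosed between walls at any finite distance. Its depth and range enter neither the threshold (9) nor the asymptotic laws (10) and (15).

## V. Conclusion

For every continuously differentiable potential between hard walls, Eq. (9) decides whether laser cooling has a steady state. For incommensurate lengths, Eqs. (10)–(15) give the long-time energy distribution and spectrum for any initial state, intensity and Lamb-Dicke parameter.

We have not estimated how long a cooled atom stays near the bottom of the trap before the asymptotic regime begins. That time may be very long when many transitions lie within the linewidth. We have also not evaluated the spectrum of commensurate traps. Finally, Lemma 2 uses the walls, so smooth potentials on the whole line, including the unconfined Morse potential, remain open.

## Appendix A: Matrix elements

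For $V\in C^1$ the eigenvalues are simple. With $V_0$ the spatial mean of $V$ and $\vartheta(x)=-\frac12\int_0^x(V-V_0)$, one has, uniformly in $x$ [11],

$$\varepsilon_n=n^2+V_0+O(n^{-1}),\qquad\varphi_n=\sqrt{\tfrac2\pi}\Big[\sin nx+\frac{\vartheta}{n}\cos nx\Big]+O(n^{-2}),\tag{A1}$$

and $\varphi_n'=\sqrt{2/\pi}\,n\cos nx+O(1)$. Thus $|\omega_{nm}|$ is comparable to $|n^2-m^2|$.

Put $\Pi=\varphi_n\varphi_m$, $Y=\varphi_n'\varphi_m'$, $X=\varphi_n'\varphi_m-\varphi_n\varphi_m'$ and $U=V-(\varepsilon_n+\varepsilon_m)/2$. The eigenvalue equation gives

$$X'=-\omega_{nm}\Pi,\qquad \omega_{nm}X=2Y'-2U\Pi',\qquad \Pi''=2Y+2U\Pi.$$

For smooth $f$, integration by parts yields

$$\omega_{nm}^2f_{nm}=2\big[f'Y\big]_0^\pi-4\int f''Y+\int(f''''+2V'f')\,\Pi.\tag{A2}$$

It follows that

$$|f_{nm}|\lesssim K_{nm}:=\frac{nm}{(n+m)^2(1+|n-m|)^2}.\tag{A3}$$

For fixed $n$ and $m\to\infty$, the Riemann–Lebesgue lemma gives

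$$m^3f_{mn}=2\sqrt{2/\pi}\,\big[(-1)^mf'(\pi)\varphi_n'(\pi)-f'(0)\varphi_n'(0)\big]+o(1).\tag{A4}$$

Inserting Eq. (A1) and integrating the terms of frequency $2m+j$ by parts gives, for $-m/2\le j\le m$,

$$f_{m+j,m}=f_j+O\big((1+|j|)/m^2\big),\qquad|f_j|\lesssim(1+|j|)^{-2}.\tag{A5}$$

We need two bounds on $\ell^2$. First, if a positive sequence obeys $m/n\lesssim\mu_n/\mu_m\lesssim(n/m)^2$ for $n\ge m$, then

$$\text{the matrix }\ \mu_nK_{nm}/\mu_m\ \text{ is bounded on }\ell^2.\tag{A6}$$

Indeed, it is $\lesssim(1+|n-m|)^{-2}$ for $m/2\le n\le2m$, where the Schur test applies. Elsewhere it is $\lesssim1/(nm)$, which is square summable.

Second, the same splitting gives

$$\sum_{n,m}\frac{|x_n||y_m|}{\min(n,m)(1+|n-m|)}\lesssim\|n^{-1/4}x\|\,\|n^{-1/4}y\|.\tag{A7}$$

After conjugation by the weights, the near part has row sums $\lesssim n^{-1/2}\ln2n$, and the far part is $\lesssim(nm)^{-3/4}$.

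## Appendix B: Recoil term

Assume the hypotheses of Lemma 1(a). Boundedness of $v$ is not needed in this appendix. Split $Q=Q^{\rm far}+\tilde Q$, where

$$Q^{\rm far}_{nl}=\sum_{m\ge2\max(n,l)}F_m\overline{b^*_{mn}b_{ml}},\qquad{\rm Tr}(EQ^{\rm far})=B.$$

We show that for $n\ge l$,

$$|\tilde Q_{nl}-q(\varepsilon_n)\delta_{nl}|\lesssim v_n^2\,\frac{l}{n^2}\,(\ln2n+n-l).\tag{B1}$$

Let $T_n$ be the quadratic Taylor polynomial of $F$ at $\varepsilon_n$. Multiplication by $b$ preserves the domain of $H_E$, and $b^\dagger H_Eb=H_E-2kup+k^2u^2$. Since $w$ is even,

$$\sum_m\overline{b^*_{mn}b_{ml}}\,\omega_{mn}=\alpha k^2\delta_{nl},$$

$$\sum_m\overline{b^*_{mn}b_{ml}}\,\omega_{mn}^2=4\alpha k^2(\varepsilon_n\delta_{nl}-V_{nl})+k^4\overline{u^4}\,\delta_{nl}.$$

Hence

$$\sum_m\overline{b^*_{mn}b_{ml}}\,T_n(\varepsilon_m)=[F_n+q(\varepsilon_n)]\delta_{nl}+O(v_n^2/n^2).$$

Two corrections remain. For $m\ge2n$ we have $|T_n(\varepsilon_m)|\lesssim v_n^2m^4/n^2$. Removing these terms costs $O(v_n^2l/n^2)$ by Eq. (A3).

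For $m<2n$ we have $|F_m-T_n(\varepsilon_m)|\lesssim v_n^2|n-m|^3/n$. This follows from Taylor's theorem if $m>n/2$, and from the size of each term otherwise. These remainders contribute at most a constant times

$$\frac{v_n^2}{n^2}\sum_{m<2n}|n-m|\,mK_{ml}\lesssim\frac{v_n^2\,l}{n^2}(\ln2n+n-l).$$

This proves Eq. (B1). In particular,

$$|\tilde Q_{nl}|\lesssim v_nv_l\,\max(n,l)/\min(n,l).\tag{B2}$$

## Appendix C: First balance equation

Put $s_n^2=p_n+z_n^2$. The letter $S$ denotes any sequence built from $s$ by finitely many additions and applications of $K$. It may change from line to line. Call an expression *negligible* if it is bounded by a constant times

$$\sum_{n,m}\frac{v_nv_mS_nS_m}{\min(n,m)(1+|n-m|)}.$$

By Eqs. (A6) and (A7), such an expression is $\lesssim\sum n^{-1/2}v_n^2s_n^2$, which lies within the error of Eq. (7).

By positivity, the entries of $\varrho$ and $Z$ are bounded by $s_ns_m$. Equations (4) therefore give

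$$|G_{nm}|,\ |E_{nm}|,\ |C_{nm}|\lesssim S_nS_m/|\omega_{nm}|\qquad(n\ne m).\tag{C1}$$

*Recoil term.* By Eqs. (B2) and (C1), the off-diagonal part of ${\rm Tr}(E\tilde Q)$ is negligible. By Eq. (B1), the diagonal part is $\sum q(\varepsilon_n)E_{nn}+O(\mathcal E)$. For $v=1$ we have $|Q^{\rm far}_{nl}|\lesssim1/\max(n,l)$, so $B$ is negligible too.

*Laser term.* Let $\Phi_{nm}=(F_n-F_m)/\omega_{nm}$ and $\Phi_{nn}=F'(\varepsilon_n)$, so that $|\Phi_{nm}|\lesssim v_n^2+v_m^2$. Equation (4c) turns the laser term into

$$-\Omega\sum_{n\ne m}\Phi_{nm}\,{\rm Im}\Big\{a_{nm}^*\big[\tilde\Delta C-\tfrac\Omega2(aG-Ea)+iZ^{eg}\big]_{nm}\Big\}.\tag{C2}$$

By Eq. (A6), the matrix $(v_n^2+v_m^2)K_{nm}/(v_nv_m)$ is bounded. The $C$ term is thus negligible by Eq. (C1), and the $Z$ term is $O(\sum v_n^2z_n^2)$.

The diagonal entries of $G$ and $E$ give real expressions inside the braces and drop out. An off-diagonal entry $G_{lm}$ has a coefficient bounded by

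$$\sum_n(v_n^2+v_m^2)K_{nm}K_{nl}\lesssim v_mv_l,$$

by Eq. (A6) and the Cauchy–Schwarz inequality. Its contribution is negligible, and the same holds for $E$. This proves Eq. (7).

*Carrier.* For $Z=0$, the diagonal of Eq. (4c) gives

$$|a_{nn}||G_{nn}-E_{nn}|\lesssim\sqrt{G_{nn}E_{nn}}+\sum_{l\ne n}K_{nl}S_lS_n/|\omega_{nl}|.$$

If $a_0\ne0$, then $|a_{nn}|\ge|a_0|/2$ for large $n$. For these $n$, the population $p_n$ is bounded by a constant times $E_{nn}$ plus the last sum. That sum is negligible after multiplication by $v_n^2$ and summation. The finitely many remaining $n$ contribute $O(\mathcal E)$. This completes Lemma 1(a).

## Appendix D: Second balance equation

Now put $s_n^2=p_n+n^2z_n^2$. The weight $n^{3/4}v_n$ also satisfies the hypothesis of Eq. (A6), so we may include the map $S_n\mapsto n\sum_mK_{nm}S_m/m$ in the definition of $S$.

Say that a matrix is of *type 1* if its entries are $\lesssim S_nS_m/\max(n,m)$, and of *type 2* if they are $\lesssim S_nS_m/(nm)$. Both types are preserved under multiplication by $a$, $b$ and their adjoints. The blocks of $Z$ are of type 2. Subscripts ${\rm d}$ and ${\rm o}$ denote diagonal and off-diagonal parts.

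Define $A_{nm}=a_{nm}/(\tilde\Delta-\omega_{nm})$. Since $a_0=0$, Eq. (A5) gives $|a_{nn}|\lesssim n^{-2}$, and

$$|A_{nm}|\lesssim\begin{cases}m^{-1}(1+|n-m|)^{-3},&m/2<n<2m,\\ \min(n,m)/\max(n,m)^5,&\text{otherwise.}\end{cases}\tag{D1}$$

*Size of the blocks.* By Eq. (C1), $G_{\rm o}$ and $E_{\rm o}$ are of type 1. Equation (4c) gives $C=\frac\Omega2(AG_{\rm d}-E_{\rm d}A)+C''$, where $(\tilde\Delta-\omega_{nm})C''_{nm}$ is of type 1. Hence $C$ is of type 1. The diagonal of Eq. (4b) then gives

$$E_{nn}\lesssim\sum_m|A_{nm}|^2(s_m^2+s_n^2)+\sum_m\frac{|a_{nm}|S_nS_m}{n(1+|\omega_{nm}|)}+z_n^2\lesssim\frac{S_n^2}{n^2}.$$

This proves the last assertion of Lemma 1(b). The right sides of Eqs. (4b) and (4a) are now seen to be of type 1, so

$$|E_{nm}|,\ |G_{nm}|\lesssim\frac{S_nS_m}{\max(n,m)|\omega_{nm}|}\qquad(n\ne m).\tag{D2}$$

Thus $E$ and $G_{\rm o}$ are of type 2. Write

$$C=\tfrac\Omega2AG_{\rm d}+C',\qquad E=\tfrac{\Omega^2}4AG_{\rm d}A^\dagger+E'.$$

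The two leading terms solve Eq. (4b) exactly without $Z$, because

$$(\tilde\Delta-\omega_{nl})-(\tilde\Delta^*-\omega_{ml})=i\Gamma-\omega_{nm}.$$

Equations (4c) and (4b) therefore give

$$|C'_{nm}|\lesssim\frac{S_nS_m}{nm(1+|\omega_{nm}|)},\qquad|E'_{nm}|\lesssim\frac{S_nS_m}{nm|\omega_{nm}|}\ \ (n\ne m),\qquad|E'_{nn}|\lesssim\frac{S_n^2}{n^3}+z_n^2.\tag{D3}$$

*Remainders.* Apply App. B with the weight $\hat v=\sqrt\varepsilon\,v$. Equations (B2) and (D3) show that ${\rm Tr}(E'\tilde Q)$ is negligible up to $O(\sum n^2v_n^2z_n^2)$. For $v=1$ we have $|Q^{\rm far}_{nl}|\lesssim\min(n,l)$, so $B$ is negligible by Eq. (D2) and the bound on $E_{nn}$.

The contribution of $C'$ to the laser term has the form (C2), with $C'$ in place of $C$ and $G_{\rm o}$ in place of $G$. We may include $n=m$, where the square bracket vanishes. The $C'$ and $Z$ terms are estimated as in App. C with the weight $\hat v$, using $|a_{nn}|\lesssim n^{-2}$ on the diagonal. The entries of $E_{\rm d}$ again drop out.

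Because $a^\dagger a=1$, the coefficient of $G_{lm}$ with $l\ne m$ can be written as

$$\sum_n(\Phi_{nm}-\Phi_{mm})\,a^*_{nm}a_{nl}.$$

We have $|\Phi_{nm}-\Phi_{mm}|\lesssim(\hat v_n^2+\hat v_m^2)|n-m|/(n+m)$. Consequently $|\Phi_{nm}-\Phi_{mm}|K_{nm}/(\hat v_n\hat v_m)$ is $\lesssim1/[m(1+|n-m|)]$ for $m/2<n<2m$, and $\lesssim1/(nm)$ otherwise. Its $\ell^2$ norm in $n$ is $O(1/m)$.

By the Cauchy–Schwarz inequality and Eq. (A6), the coefficient is $\lesssim\hat v_l\hat v_m/m$. With Eq. (D2), the contribution of $G_{\rm o}$ is negligible. The same argument, using $aa^\dagger=1$, applies to $E_{\rm o}$.

*Main term.* What remains of Eq. (5), besides $\Gamma B$, is $\frac{\Gamma\Omega^2}4\sum_mG_{mm}\mathcal M_m$, where

$$\mathcal M_m=\sum_n(F_n-F_m)|A_{nm}|^2+(A^\dagger\tilde QA)_{mm}.$$

By Eqs. (B1) and (D1), the second term equals $q(\varepsilon_m)\sum_n|A_{nm}|^2+O(v_m^2\ln(2m)/m)$. In the first term, indices outside $m/2<n<2m$ contribute $O(v_m^2/m^3)$. For the other indices we expand $F$ to second order, at a cost $O(v_m^2/m)$.

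Three moments of $|A_{nm}|^2$ are needed over this range. The coefficients $a_j$ are even in $j$ and satisfy

$$\sum_j|a_j|^2=1,\qquad\sum_{j\ne0}\frac{|a_j|^2}{j^2}=\frac2{\kappa^2}.$$

The second identity is Parseval's formula for ${\rm sgn}(x)(e^{i\kappa|x|}-1)/i\kappa$, the periodic primitive of $e^{i\kappa|x|}$ with zero mean. For $n=m+j$ with $j\neq0$ we also have

$$\frac1{\omega_{nm}}=\frac1{2mj}-\frac1{4m^2}+O\Big(\frac{|j|}{m^3}\Big),\qquad\frac{\omega}{|\tilde\Delta-\omega|^2}=\frac1\omega+\frac{2\Delta}{\omega^2}+O(|\omega|^{-3}).$$

Using Eqs. (A3) and (A5), we obtain

$$\sum_n|A_{nm}|^2=\frac1{2\kappa^2m^2}+O(m^{-3}),$$

$$\sum_n\omega_{nm}|A_{nm}|^2=\frac{\Delta/\kappa^2-1/4}{m^2}+O(m^{-3}),$$

$$\sum_n\omega_{nm}^2|A_{nm}|^2=1+O(m^{-1}).$$

Therefore, with all derivatives taken at $\varepsilon_m$,

$$\mathcal M_m=\Big(\frac12+\frac{\alpha k^2}{\kappa^2}\Big)F''+\Big(\frac\Delta{\kappa^2}-\frac14+\frac{\alpha k^2}{2\kappa^2}\Big)\frac{F'}{\varepsilon_m}+O(m^{-1/2}v_m^2).$$

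Substituting $F'=\varepsilon h$ gives Eq. (8).

## Appendix E: Stationary states at the wall

Let $H_{\rm eff}=H-i\Gamma\sigma_+\sigma_-/2$ and $U_t=e^{-iH_{\rm eff}t}$. In the expansion of $e^{\mathcal Lt}\varrho=\varrho$ in the number of emitted photons, every term is positive. The zero-photon term gives $U_t\varrho U_t^\dagger\le\varrho$. Together with the one-photon term, it shows that the support $\mathcal K$ of $\varrho$ is invariant under $U_t$, and under $\sigma_-b$ for all $u$ in the support of $w$.

*Trivial kernel.* The subspace $\mathcal K$ is invariant under $(\lambda-H_{\rm eff})^{-1}$ for ${\rm Im}\,\lambda>0$. The spectrum is discrete, so analytic continuation extends the invariance to the whole resolvent set, and hence to all Riesz projections.

On the circle $|\lambda|=n^2+n+V_0$, the resolvents of $H_{\rm eff}$ and $H_E$ differ by $O((n+|{\rm Im}\,\lambda|)^{-2})$. The enclosed projections thus differ by $O(1/n)$, and those of $H_{\rm eff}$ converge strongly to the identity. It follows that $\mathcal K$ contains an eigenvector $\Psi$ of $H_{\rm eff}$.

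Its excited component $\Psi_e$ is nonzero almost everywhere. Otherwise $\Psi_e$, $\Psi_e'$ and $\Psi_e''$ would vanish on a set of positive measure. The eigenvalue equation would force $\Psi_g$, and then $\Psi_g'$, to vanish almost everywhere on that set. Uniqueness for ordinary differential equations would give $\Psi=0$.

The functions $e^{-ikux}\Psi_e$, with $u$ in the support of $w$, span a dense subspace of $L^2$. This is because the Fourier transform of a compactly supported function is analytic. Hence $\mathcal K$ contains $|g\rangle\otimes L^2$. Applying $H_{\rm eff}$ shows that it contains $|e\rangle\otimes L^2$ as well.

*The wall.* Suppose both finiteness conditions of Lemma 2 hold. Let $\Psi$ be any vector such that $|\Psi\rangle\langle\Psi|$ is bounded by a multiple of $\varrho$, and write $\Psi_e=\sum\chi_n\varphi_n$.

The first condition gives $\sum n|\chi_n|<\infty$. The second gives

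$$m^3\sum_{n\le m/2}b_{mn}\chi_n\to0\qquad(m\to\infty)$$

for $w$-almost every $u$. Since $m^3|b_{mn}|\lesssim n$ in this range, we may insert Eq. (A4) term by term. Comparing even and odd $m$ yields $ku\,\Psi_e'(0)=0$, and so $\Psi_e'(0)=0$.

This applies to

$$\Psi=(i-H_{\rm eff})^{-1}\sqrt\varrho\,\xi=-i\int_0^\infty e^{-t}U_t\sqrt\varrho\,\xi\,dt$$

for every $\xi$, because $U_t\varrho U_t^\dagger\le\varrho$. The functional $\xi'\mapsto[(i-H_{\rm eff})^{-1}\xi']_e'(0)$ is bounded, and it vanishes on the dense range of $\sqrt\varrho$. It is therefore zero. Every vector in the domain of $H_{\rm eff}$ would then satisfy $\Psi_e'(0)=0$, which is false for $|e\rangle\varphi_1$. ∎

## Appendix F: Long-time state and spectrum

Throughout this appendix $a_0\ne0$ and $v=1$. Weak-* limit points of the averages over $[0,\Theta]$ are stationary, so they vanish by Theorem 1. Hence $\mathcal E\to0$ for these averages, and also for every window $[\tau_1t,\tau_2t]$ with fixed $\tau_1<\tau_2$.

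*Internal state.* Consider any windows for which $t,\Theta\to\infty$ and $\mathcal E\to0$. Let $\varrho_{nm}$ denote the $2\times2$ blocks of the averaged state, and put $y_n=\sqrt{\varepsilon_n/t}$. For every bounded Lipschitz function $f$ we claim

$$\sum_{n\ne m}\|\varrho_{nm}\|\to0,\qquad\sum_nf(y_n)\,(\varrho_{nn}-p_n\rho_{\rm av})\to0.\tag{F1}$$

The first statement follows from Eqs. (C1) and (A7).

For the second, regard $f$ as the operator $f(\sqrt{H_E/t})$. By the Schur test, its commutators with $a$ and $b$ have norms

$$\lesssim\sup_n\sum_mK_{nm}\min(1,|n-m|/\sqrt t)\to0.$$

For a constant $2\times2$ matrix $Y$, it follows that $\mathcal L^\dagger(fY)=f\mathcal L^\dagger Y+o(1)$ in norm. The operator $\mathcal L^\dagger Y$ is a matrix-valued function of $x$ with spatial mean $\mathcal L_{\rm av}^\dagger Y$. By Eq. (A5), its diagonal blocks converge to this mean.

Since ${\rm Tr}(fYZ)=O(1/\Theta)$, we find $\mathcal L_{\rm av}\sum_nf(y_n)\varrho_{nn}\to0$. The kernel of $\mathcal L_{\rm av}$ is spanned by $\rho_{\rm av}$, which proves the claim.

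*Proof of Theorem 2.* Let $\mu_\tau$ be the distribution of $\pm\sqrt{H_E/t}$ at time $\tau t$, with equally likely signs. For an even Schwartz function $f$, take

$$F(\varepsilon)=t\,[f(\sqrt{\varepsilon/t})-f(0)].$$

This satisfies the hypotheses of Lemma 1(a) uniformly in $t$, and $q=\alpha k^2f''/2$. With $\mathcal D=\alpha k^2\Gamma P$, Eqs. (7) and (F1) give

$$\mu_{\tau_2}(f)-\mu_{\tau_1}(f)=\frac{\mathcal D}2\int_{\tau_1}^{\tau_2}\mu_\tau(f'')\,d\tau+o(1).$$

Equation (7) also bounds the left side by $O(\tau_2-\tau_1+1/t)$. Subsequences therefore converge vaguely, locally uniformly in $\tau$, to finite measures that solve the heat equation with $\mu_0=\delta_0$.

Fourier transformation shows that the solution is the Gaussian of variance $\mathcal D\tau$. It has unit mass, so the full sequence converges weakly. This is Eq. (10), with $k_BT=2\mathcal Dt$. The statement on the mean energy follows from Eqs. (7) and (F1) with $F=\varepsilon$. ∎

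*Proof of Theorem 3.* By the preceding convergence, the window in Eq. (11) has $\mathcal E\to0$ and the same limiting distribution $\mu_1$. In particular, every compact observable has vanishing expectation in the limit.

The left side of Eq. (12) equals ${\rm Tr}(XD_-\varrho)$ with $X=(\lambda-\mathcal L^\dagger)^{-1}D_+$. Put $Y=(\lambda-\mathcal L_{\rm av}^\dagger)^{-1}\sigma_+$. Then

$$N=D_+-d_0(\lambda-\mathcal L^\dagger)Y$$

is a smooth matrix-valued function of $x$ with zero mean, so its diagonal part is compact. Its off-diagonal part equals $i[H_E,\Xi]$, where $\Xi_{nm}=N_{nm}/i\omega_{nm}$ is Hilbert–Schmidt.

Thus $N=\mathcal L^\dagger\Xi+N'$ with $N'$ compact, and

$$X-d_0Y=-\Xi+(\lambda-\mathcal L^\dagger)^{-1}(\lambda\Xi+N')$$

is compact. Equation (F1) now gives ${\rm Tr}(XD_-\varrho)\to|d_0|^2\,{\rm tr}(Y\sigma_-\rho_{\rm av})$, which is Eq. (12).

For $\tau=\theta/\sqrt t$ with $\theta$ fixed, we have

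$$e^{\mathcal L^\dagger\tau}D_+=e^{iH_E\tau}D_+e^{-iH_E\tau}+O(\tau),$$

because the rest of $\mathcal L^\dagger$ is bounded. By Eq. (F1), only the diagonal blocks of its product with $D_-$ contribute. These are $\sigma_+\sigma_-\sum_l|d_{nl}|^2e^{i\omega_{nl}\tau}$.

By Eqs. (A1), (A3) and (A5), the sum equals $\sum_j|d_j|^2\cos(2j\theta y_n)$ up to an error that vanishes as $n,t\to\infty$. Averaging with Eq. (F1) and the Gaussian $\mu_1$ gives $P\sum_j|d_j|^2e^{-2j^2\theta^2\mathcal D}$, which is Eq. (13). Equation (14) follows by direct integration. ∎
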